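\documentclass[reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Sph}{\mathbb S^{2N-1}}
\newcommand{\dd}{\,\mathrm d}

\title[CR inequalities under mixed moment constraints]{Sharp CR Beckner--Onofri inequalities\\ under mixed moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26D10, 32V20; Secondary 32A35}
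\keywords{Beckner--Onofri inequality, CR sphere, mixed moments, entropy}

\begin{document}

\begin{abstract}
Li and Sun proved that vanishing holomorphic moments through degree $m$ improve the entropy form of the Beckner--Onofri inequality on $\Sph\subset\mathbb C^N$ by the factor $m+1$. We show that under all polynomial moment constraints through degree $m$ the optimal factor is $\binom{N+m}{m}$, with no additive constant, provided $m\ge2\cdot10^4N$. A restriction linear in $N$ is necessary. For a two-parameter family of constraints extending that of Li and Sun, we find the optimal factor up to a constant depending on $N$ for all parameters, and exactly once mixed moments of order about $\sqrt{m\log m}$ are prescribed. We also extend the inequalities of Li and Sun to arbitrary densities, with an optimal coefficient given by a Toeplitz matrix of moments. The main tool is entropy dissipation along the Hopf fibres.
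\end{abstract}
\maketitle

\section{Introduction}

On the circle, the effect of moment conditions on the sharp exponential inequality is known exactly.

\begin{othertheorem}[\cite{LM,OPS,Widom}]\label{thm:A}
Let $m\ge0$ and $u=2\Rea\sum_{k\ge1}a_ke^{ik\theta}$, with $\sum k|a_k|^2<\infty$. If the Fourier coefficients of $e^u$ of orders $1,\dots,m$ vanish, then
\[
\log\frac1{2\pi}\int_0^{2\pi}e^u\dd\theta\le\frac1{m+1}\sum_{k\ge1}k|a_k|^2 .
\]
\end{othertheorem}

On real spheres of higher dimension, the analogue for $m=1$ is due to Gui and Moradifam \cite{GM} and to Gui, Li, Wei and Ye \cite{GLWY}. Chang and Hang \cite{CH} and Hang \cite{Hang} imposed the moment conditions for all polynomials of degree at most $m$. They obtained inequalities with an $\varepsilon$-loss and an additive constant. Zhou and Zou \cite{ZZ} removed the $\varepsilon$-loss for the $H^{n/2}$ energy on $\mathbb S^n$, keeping an additive constant. An entropy version on $\mathbb S^2$, with both losses, appears in \cite{GKSV}.

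On the CR sphere, the unconstrained inequality is due to Branson, Fontana and Morpurgo \cite{BFM}. The sharp centered inequality was found by Chen and Lu \cite{CL} and by Li and Sun \cite{LS}; see \cite{WY} for its Sobolev counterpart. Li and Sun also treated holomorphic moments of any order. Their argument does not cover mixed moments, because the Lagrange multiplier is then no longer pluriharmonic. In this paper we treat mixed moments, including the full constraints of Chang and Hang.

\subsection{Sharp inequalities under polynomial moment constraints}

Fix $N\ge2$ and $m\ge1$, and put $q=m+1$. Unless indicated otherwise, integrals and norms refer to the probability surface measure $\sigma$ on $\Sph$. We write $z\cdot w=\sum z_iw_i$. A \emph{density} is a function $\rho\ge0$ with $\int\rho=1$ and $\Ent(\rho)=\int\rho\log\rho<\infty$. Its logarithmic interaction is
\[
S[\rho]=-\iint\log|1-z\cdot\bar w|\,\rho(z)\rho(w).
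\]
For a holomorphic function on the ball with homogeneous expansion $f=\sum f_k$, set
\[
D_k=\binom{N+k-1}{k},\qquad \lambda_k=\frac{kD_k}{N},\qquad
E_{>m}(f)=\sum_{k>m}\lambda_k\|f_k\|_2^2 .
\]
We say that $f$ has finite energy if this sum converges. In that case $e^{f+\bar f}\in L^2$ by \cite[Theorem~3.1]{BFM}. We put $\rho_U=e^U/\int e^U$.

Let $\Hcal_{a,a'}$ be the space of spherical harmonics of bidegree $(a,a')$. We use the constraint spaces
\[
\Pcal_m=\bigoplus_{a+a'\le m}\Hcal_{a,a'},\qquad
W_{m,M}=\bigoplus_{\substack{|a-a'|\le m\\ \min(a,a')\le M}}\Hcal_{a,a'}\quad(M\ge0).
\]
Thus $\Pcal_m$ consists of all polynomials in $z,\bar z$ of degree at most $m$. The space $W_{m,0}$ is spanned by the holomorphic ones and their conjugates. For any of these spaces $W$, let $\Acal(W)$ be the set of densities with
\[
\int p\rho=\int p\qquad\text{for all }p\in W.
\]
Let $\beta(W)$ be the largest $\beta$ such that $\Ent(\rho)\ge\beta NS[\rho]$ on $\Acal(W)$.

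\begin{othertheorem}[Li--Sun {\cite[Theorem~1]{LS}}]\label{thm:B}
One has $\beta(W_{m,0})=q$. If $f$ has finite energy, $U=f+\bar f$ and $\rho_U\in\Acal(W_{m,0})$, then $\log\int e^U-\int U\le\frac1qE_{>m}(f)$.
\end{othertheorem}

Our main theorem replaces $q$ by
\[
d_m=\binom{N+m}{m}=\lambda_q .
\]

\begin{theorem}\label{thm:main}
Let $m\ge2\cdot10^4N$ and $W=\Pcal_m$. Then every $\rho\in\Acal(W)$ satisfies
\begin{equation}\label{eq:ent}
\Ent(\rho)\ge d_mNS[\rho],
\end{equation}
with equality only for $\rho=1$.

Let $U=f+\bar f+p$, where $f$ has finite energy and $p\in W$ is real. If $\rho_U\in\Acal(W)$, then
\begin{equation}\label{eq:fun}
\log\int e^U-\int U\le\frac1{d_m}E_{>m}(f),
\end{equation}
with equality exactly for constant $U$. The coefficients in \eqref{eq:ent} and \eqref{eq:fun} are optimal.

In contrast, $\beta(\Pcal_m)<d_m$ whenever $m$ is even and $m\le2N$.
\end{theorem}

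To our knowledge, this is the first determination of the optimal coefficient, without additive constant, under the full constraints of an order $m\ge2$ on a sphere of dimension greater than one.

The coefficient in Theorem~\ref{thm:B} is forced by concentration at the vertices of a polygon. The coefficient $d_m$ is instead the threshold of linear stability of the uniform density. On the circle the two thresholds agree. Mun and Rosenzweig \cite{MR} used Theorem~\ref{thm:A} to identify critical couplings with linear stability thresholds in that setting.

\begin{remark}
The hypothesis on $m$ is optimal up to the numerical constant, which we have not tried to minimize. We do not determine $\beta(\Pcal_m)$ for smaller $m$. The term $p$ in \eqref{eq:fun} plays the role of the low-degree part of $f$ in Theorem~\ref{thm:B}: it carries no energy. The inequality holds in particular for $p=0$, but we do not claim that its coefficient is optimal in that subclass.
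\end{remark}

\subsection{From holomorphic to mixed moments}

The next result holds for every $N$ and $m$. It describes how the coefficient grows from $q$ to $d_m$ as mixed moments are added.

\begin{theorem}\label{thm:family}
There is $c_N>0$ such that, for all $m\ge1$ and $M\ge0$,
\begin{equation}\label{eq:order}
c_N\,q\min\{(M+1)^2,q\}^{N-1}\le\beta(W_{m,M})\le q\min\{(M+1)^2,q\}^{N-1}.
\end{equation}
If
\begin{equation}\label{eq:M}
M\ge\min\bigl\{2m+1,\ 12\sqrt{q\log D_{2q}}\bigr\},
\end{equation}
then $\beta(W_{m,M})=d_m$. Moreover, \eqref{eq:ent} and \eqref{eq:fun} then hold for $W=W_{m,M}$, with the same equality cases and with optimal coefficients.
\end{theorem}

For fixed $N$ and large $m$, the least $M$ with $\beta(W_{m,M})=d_m$ therefore lies between constant multiples of $\sqrt m$ and $\sqrt{m\log m}$.

\subsection{Inequalities without moment constraints}

The moment hypothesis in Theorem~\ref{thm:B} can also be removed. For a density $\rho$, put
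\[
c_\gamma=\frac{|\gamma|!}{\gamma!},\qquad m_\gamma=\int z^\gamma\rho,\qquad
b_k=b_k(\rho)=\sum_{|\gamma|=k}c_\gamma|m_\gamma|^2 .
\]
Then $b_k\le b_0=1$. Expanding the logarithm gives (see \cite[Lemma~2.3]{LS})
\begin{equation}\label{eq:S}
S[\rho]=\sum_{k\ge1}\frac{b_k}{k}.
\end{equation}
Let $\Theta_m(\rho)\in[1,q]$ be the largest eigenvalue of the matrix $\bigl(\sqrt{b_{|i-j|}}\bigr)_{0\le i,j\le m}$.

\begin{theorem}\label{thm:free}
Every density $\rho$ satisfies
\begin{equation}\label{eq:free}
\Ent(\rho)\ge\frac{N}{\Theta_m(\rho)}\sum_{k\ge1}\min\Bigl\{1,\frac qk\Bigr\}b_k(\rho).
\end{equation}
For each $\Theta\in[1,q)$, the coefficient $N/\Theta$ is optimal among densities with $\Theta_m(\rho)\le\Theta$. If $f$ has finite energy and $U=f+\bar f$, then
\begin{equation}\label{eq:freefun}
\log\int e^U-\int U\le\Theta_m(\rho_U)\Biggl(\frac1qE_{>m}(f)
+\sum_{\substack{1\le k\le m\\ b_k(\rho_U)\ne0}}\frac{\lambda_k}{k}\|f_k\|_2^2\Biggr).
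\end{equation}
\end{theorem}

Since $\Theta_m=1$ exactly on $\Acal(W_{m,0})$, the inequalities of Theorem~\ref{thm:B} are a special case.

\medskip

The proof of Theorem~\ref{thm:main} follows the semigroup strategy of Bakry and \'Emery \cite{BE}, with the Poisson semigroup of the Hopf fibres. This flow preserves all our constraints. On each fibre a smooth positive density has a holomorphic square root, although it need not have one on the sphere. The dissipation can therefore be bounded below by a Hardy space projection argument, an idea we take from \cite{CL,LS}. The resulting estimate involves squares of holomorphic polynomials of degree between $q$ and $2q$. These are not constrained, but they are exponentially close to constrained functions. The small error is harmless in every degree except $q$, where the inequality is tight. There we absorb it by a quartic gain in the dissipation together with Pinsker's inequality.

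Section~\ref{sec:proof} proves the sharp inequalities in Theorems~\ref{thm:main} and~\ref{thm:family}. Section~\ref{sec:order} proves the last assertion of Theorem~\ref{thm:main} and the bounds \eqref{eq:order}. Section~\ref{sec:free} proves Theorem~\ref{thm:free}.

\section{Proof of the moment inequalities}\label{sec:proof}

\subsection{Preliminaries}

We use the following standard facts \cite[Chapters~1 and~12]{Rudin}. The spaces $\Hcal_{a,a'}$ are orthogonal, irreducible and pairwise inequivalent under $U(N)$. For $k\ge k'$, the homogeneous polynomials of bidegree $(k,k')$ restrict to the sum of the $\Hcal_{a,a'}$ with $a-a'=k-k'$ and $a'\le k'$. This sum has dimension $D_kD_{k'}$. Finally, $\|z^\gamma\|_2^2=(c_\gamma D_{|\gamma|})^{-1}$.

The multinomial theorem gives, for $|z|=1$ and $k\le|\alpha|$,
\begin{equation}\label{eq:multi}
\sum_{|\gamma|=k}c_\gamma|z^\gamma|^2=1,\qquad
\sum_{\substack{\gamma+\eta=\alpha\\|\gamma|=k}}c_\gamma c_\eta=c_\alpha .
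\end{equation}
For a density $\rho$, put $F_k(z)=\int(z\cdot\bar w)^k\rho(w)\dd\sigma(w)$. Then $D_kF_k$ is the projection of $\rho$ onto $\Hcal_{k,0}$, and
\begin{equation}\label{eq:F}
\int F_k\rho=b_k,\qquad\|F_k\|_2^2=\frac{b_k}{D_k},\qquad\|F_k\|_\infty\le\sqrt{b_k}.
\end{equation}

For $0\le r<1$, let $\rho_{[r]}(z)$ be the value at $rz$ of the harmonic extension of $\rho$. This density is smooth and positive, and $\Ent(\rho_{[r]})\le\Ent(\rho)$ by Jensen's inequality. Its component in $\Hcal_{a,a'}$ is $r^{a+a'}$ times that of $\rho$. By monotone convergence, it suffices to prove the entropy bounds of Sections~\ref{sec:proof} and~\ref{sec:order} for smooth positive densities.

The next lemma is a pointwise form of the induction in \cite[Lemma~2.8]{LS}, with the cross terms retained.

\begin{lemma}\label{lem:peel}
Let $\phi_\eta\in\mathbb C$, with $\phi_\eta=0$ for $|\eta|>m$. Then, for $|z|=1$,
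\[
\Bigl|\sum_\eta c_\eta z^\eta\phi_\eta\Bigr|^2
\le\sum_\eta c_\eta\Bigl(|\phi_\eta|^2
+2\Rea\sum_{\gamma\ne0}c_\gamma z^\gamma\phi_{\eta+\gamma}\bar\phi_\eta\Bigr).
\]
\end{lemma}

\begin{proof}
Put $G_\eta=\sum_\gamma c_\gamma z^\gamma\phi_{\eta+\gamma}$, and let $e_i$ be the unit multi-indices. By \eqref{eq:multi}, $G_\eta-\phi_\eta=\sum_iz_iG_{\eta+e_i}$. The Cauchy--Schwarz inequality gives
\[
|G_\eta|^2\le|\phi_\eta|^2+2\Rea\bigl((G_\eta-\phi_\eta)\bar\phi_\eta\bigr)+\sum_i|G_{\eta+e_i}|^2 .
\]
Multiply by $c_\eta$ and sum over $\eta$. The last terms add up to $\sum_{\eta\ne0}c_\eta|G_\eta|^2$, which cancels against the left side and leaves $|G_0|^2$.
\end{proof}

\subsection{Entropy dissipation along the Hopf fibres}

A function $\phi$ has \emph{frequency} $n$ if $\phi(e^{i\theta}z)=e^{in\theta}\phi(z)$. Thus $\Hcal_{a,a'}$ has frequency $a-a'$. Let $\phi\mapsto\phi^t$, $t\ge0$, be the semigroup that multiplies frequency $n$ by $e^{-|n|t}$. It is convolution with the Poisson kernel on each fibre $\{e^{i\theta}z\}$. Hence it preserves positivity and contracts $L^1$. It also preserves orthogonality to each $\Hcal_{a,a'}$, and
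\begin{equation}\label{eq:flow}
b_k(\rho^t)=e^{-2kt}b_k(\rho).
\end{equation}
For a smooth positive density $\rho$, define
\[
J(\rho)=-\frac12\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Ent(\rho^t),\qquad
Q(H)=2\Rea\int H\rho-\int|H|^2\rho .
\]
Since entropy is nonnegative,
\begin{equation}\label{eq:integrate}
\Ent(\rho)\ge2\int_0^\infty J(\rho^t)\dd t .
\end{equation}

\begin{lemma}\label{lem:fibre}
If $H_j$ is smooth and contains only frequencies at least $j$, then $J(\rho)\ge\sum_{j=1}^nQ(H_j)$ for every $n$.
\end{lemma}

\begin{proof}
Fix a fibre with its normalized arc length. On it, write $\log\rho=u+\bar u$, where $u$ is smooth and has only nonnegative frequencies. Then $g=e^u$ also has only nonnegative frequencies, and $|g|^2=\rho$. The generator of the semigroup is $-|\partial_\theta|$, which is symmetric. Hence the contribution of this fibre to $J$ is
\[
\tfrac12\langle|\partial_\theta|\log\rho,\rho\rangle
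=\Rea\langle-iu'g,g\rangle=\sum_{k\ge1}k|\hat g(k)|^2=\sum_{j\ge1}\|g_{\ge j}\|^2 ,
\]
where $g_{\ge j}$ is the part of $g$ with frequencies at least $j$. The product $H_jg$ has only such frequencies, so
\[
\|g_{\ge j}\|^2\ge2\Rea\langle H_jg,g_{\ge j}\rangle-\|H_jg\|^2
=2\Rea\langle H_jg,g\rangle-\|H_jg\|^2 .
\]
Now average over the fibres.
\end{proof}

\subsection{Products of holomorphic polynomials}

Let $K_{k,k'}$ be the integral operator with kernel $(z\cdot\bar w)^k(\bar z\cdot w)^{k'}$. Its spectrum is a classical Funk--Hecke type computation, which we include.

\begin{lemma}\label{lem:spectrum}
Let $k\ge k'$, $a-a'=k-k'$ and $0\le a'\le k'$. Then $K_{k,k'}$ acts on $\Hcal_{a,a'}$ as the scalar
\[
\kappa=\frac1{D_k}\prod_{i=0}^{a'-1}\frac{k'-i}{N+k+i}.
\]
If $k\le2q$, then $\kappa\le D_k^{-1}e^{-aa'/(4q)}$.
\end{lemma}

\begin{proof}
By Schur's lemma and homogeneity,
\[
K_{k,k'}(z_1^a\bar z_2^{a'})=\kappa|z|^{2(k'-a')}z_1^a\bar z_2^{a'}\qquad\text{on }\mathbb C^N .
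\]
Comparing the coefficients of $z_1^k\bar z_1^{k'-a'}\bar z_2^{a'}$ gives $\kappa=\binom{k'}{a'}\int|w_1|^{2k}|w_2|^{2a'}$. This is the stated value. If $k\le2q$, the $i$-th factor is at most
\[
\frac{k'-i}{k+i+1}\le1-\frac{k-k'+2i+1}{4q}.
\]
The numbers $k-k'+2i+1$, $0\le i<a'$, add up to $aa'$.
\end{proof}

Write $E_\alpha=\sqrt{c_\alpha}\,z^\alpha$. If $\Pi$ is the orthogonal projection onto a sum of spaces $\Hcal_{a,a'}$, then
\begin{equation}\label{eq:trace}
\sum_{|\alpha|=k,\ |\alpha'|=k'}\bigl|\Pi(E_\alpha\bar E_{\alpha'})(z)\bigr|^2=\tr(\Pi K_{k,k'})
\qquad(z\in\Sph).
\end{equation}
Indeed, the left side is the diagonal of the kernel of $\Pi K_{k,k'}\Pi$. It is constant by unitary invariance.

For the rest of this section, put
\[
D=D_{2q},\qquad L=144\,q\log D,\qquad\delta=D^{-15}.
\]
Note that $D\ge2q+1\ge5$.

\begin{lemma}\label{lem:tail}
Let $\Pi$ be the projection onto the sum of the $\Hcal_{a,a'}$ with $aa'>L$. If $h=\sum_{k=q}^{2q-1}h_k$ with $h_k\in\Hcal_{k,0}$, then $\|\Pi(|h|^2)\|_\infty\le\delta\|h\|_2^2$.
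\end{lemma}

\begin{proof}
Let $k\ge k'$ be two of these degrees. Lemma~\ref{lem:spectrum} gives
\[
\tr(\Pi K_{k,k'})\le D_{k'}e^{-L/(4q)}\le D^{-35}.
\]
The coefficients of $h_k\bar h_{k'}$ in the basis $E_\alpha\bar E_{\alpha'}$ have square sum $D_kD_{k'}\|h_k\|_2^2\|h_{k'}\|_2^2$. By \eqref{eq:trace} and the Cauchy--Schwarz inequality,
\[
\|\Pi(h_k\bar h_{k'})\|_\infty\le D^{-16}\|h_k\|_2\|h_{k'}\|_2 .
\]
The same holds for $k<k'$ by conjugation. Sum over $k,k'$ and use $q\le D$.
\end{proof}

\subsection{The critical degree}

Both sharp results follow from one estimate with remainder.

\begin{proposition}\label{prop:key}
Let $1\le\ell\le m$ be an integer with
\begin{equation}\label{eq:window}
\sum_{i=0}^\ell D_{q+i}>qD_q .
\end{equation}
Let $\rho$ be a density with $b_1=\dots=b_m=0$. Suppose that $\rho$ is orthogonal to every $\Hcal_{a,a'}$, $(a,a')\ne(0,0)$, such that
\begin{equation}\label{eq:region}
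|a-a'|\le\ell,\qquad\max(a,a')\le q+\ell,\qquad aa'\le L .
\end{equation}
Then
\[
\Ent(\rho)\ge qD_qS[\rho]+\frac{b_q^2}{200D^6}+\frac14\sum_{k>q}\frac{b_k}k .
\]
\end{proposition}

We may assume that $\rho$ is smooth and positive. Set
\[
Y=D_qF_q,\qquad\Gamma=\sum_{k>q}b_k,\qquad
\xi=\xi(\rho)=\min\{1,\|\rho-1-Y-\bar Y\|_1\}.
\]

\begin{lemma}\label{lem:diss}
Under the hypotheses of Proposition~\ref{prop:key},
\[
J(\rho)\ge(1-\delta\xi)qD_qb_q+\Bigl(qD_q+\frac12\Bigr)\Gamma+\frac{b_q^2}{80D^5}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Approximate quadrature.}
Let $h$ be a holomorphic polynomial with degrees in $[q,q+\ell]$, and let $\Pi$ be as in Lemma~\ref{lem:tail}. All components of $|h|^2$ satisfy the first two conditions in \eqref{eq:region}. Therefore
\[
\int|h|^2\rho-\|h\|_2^2=\int\Pi(|h|^2)\rho=\int\Pi(|h|^2)(\rho-1-Y-\bar Y).
\]
Lemma~\ref{lem:tail}, applied to both expressions on the right, yields
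\begin{equation}\label{eq:quad}
\Bigl|\int|h|^2\rho-\|h\|_2^2\Bigr|\le\delta\xi\|h\|_2^2 .
\end{equation}

\emph{Step 2: Test functions.}
For $j\ge q$, put
\[
H_j=\sum_{i=0}^\ell D_{q+i}F_{j+i},\qquad
A_j=\int H_j\rho=\sum_{i=0}^\ell D_{q+i}b_{j+i}.
\]
For $1\le j<q$, put $H_j=H_q$ and $A_j=A_q$.

If $j\ge q$, then $H_j=\sum_{|\gamma|=j-q}c_\gamma z^\gamma h_\gamma$, where
\[
h_\gamma(z)=\sum_{i=0}^\ell D_{q+i}\int\bar w^\gamma(z\cdot\bar w)^{q+i}\rho(w)\dd\sigma(w).
\]
By \eqref{eq:multi}, we have $|H_j|^2\le\sum c_\gamma|h_\gamma|^2$ and $\sum c_\gamma\|h_\gamma\|_2^2=A_j$. Applying \eqref{eq:quad} to each $h_\gamma$ gives
\begin{equation}\label{eq:QA}
Q(H_j)\ge(1-\delta\xi)A_j\qquad(j\ge1).
\end{equation}

In $\sum_jA_j$, the coefficient of $b_q$ is $qD_q$. For $q<k\le q+\ell$, the coefficient of $b_k$ is at least $qD_k$. For $k>q+\ell$, it is the left side of \eqref{eq:window}. These coefficients are integers, so
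\begin{equation}\label{eq:sumA}
\sum_{j\ge1}A_j\ge qD_qb_q+(qD_q+1)\Gamma .
\end{equation}

\emph{Step 3: A quartic gain.}
We improve the test function with index $j=q$. The function $\Psi=F_q^2(1+\bar Y)$ has frequencies $2q$ and $q$, and $|\Psi|\le2Db_q$ by \eqref{eq:F}. For $\tau>0$,
\[
Q(H_q-\tau\Psi)-Q(H_q)=-2\tau\Rea\int\Psi(1-\bar H_q)\rho-\tau^2\int|\Psi|^2\rho .
\]
We have $\Psi(1-\bar Y)=F_q^2-D_q^2|F_q|^4$. By \eqref{eq:quad} and \eqref{eq:F},
\begin{gather*}
D_q^2\int|F_q|^4\rho\ge\Bigl(D_q\int|F_q|^2\rho\Bigr)^2\ge\frac{b_q^2}2,\\
\Bigl|\int F_q^2\rho\Bigr|=D_{2q}\Bigl|\int F_q^2\bar F_{2q}\Bigr|\le Db_q\sqrt\Gamma,
\qquad|H_q-Y|\le D\sqrt{q\Gamma}.
\end{gather*}
It follows that $-\Rea\int\Psi(1-\bar H_q)\rho\ge\frac12b_q^2-3D^2b_q\sqrt{q\Gamma}$. Using $q\le D/2$, we obtain
\begin{align*}
Q(H_q-\tau\Psi)-Q(H_q)
&\ge\tau b_q^2-6\tau D^2b_q\sqrt{q\Gamma}-4\tau^2D^2b_q^2\\
&\ge(\tau-20\tau^2D^5)b_q^2-\frac\Gamma4 .
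\end{align*}
For $\tau=(40D^5)^{-1}$, the right side equals $b_q^2/(80D^5)-\Gamma/4$.

Apply Lemma~\ref{lem:fibre} with $H_q-\tau\Psi$ at the index $q$ and $H_j$ at all other indices, and let $n\to\infty$. The assertion follows from \eqref{eq:QA}, \eqref{eq:sumA} and $\delta(qD_q+1)\le\frac14$.
\end{proof}

The error $\delta\xi b_q$ cannot be absorbed by $b_q^2$ alone. The next lemma supplies a term $\xi^2$.

\begin{lemma}\label{lem:pinsker}
Every density satisfies $\Ent(\rho)\ge D_qb_q+\frac14\xi^2-80D^4b_q^2$.
\end{lemma}

\begin{proof}
If $D^2b_q>\frac1{16}$, then $D_qb_q\le16D^4b_q^2$ and $\frac14\xi^2\le64D^4b_q^2$, so the right side is nonpositive.

Otherwise $V=Y+\bar Y$ satisfies $\|V\|_\infty\le2D\sqrt{b_q}\le\frac12$. Put $\omega=1+V$ and $x=\|\rho-\omega\|_1$. Since $\int(\rho-\omega)V=0$,
\[
\Ent(\rho)=\int\rho\log\frac\rho\omega+\int\omega\log\omega+\int(\rho-\omega)(\log\omega-V).
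\]
The first term is at least $x^2/2$ by Pinsker's inequality. For the second, we use
\[
\omega\log\omega\ge V+\tfrac12V^2-\tfrac16V^3,\qquad
\int V=\int V^3=0,\qquad\int V^2=2D_qb_q .
\]
It is therefore at least $D_qb_q$. Finally, $|\log\omega-V|\le V^2$, so the third term is at least $-x\|V\|_\infty^2\ge-\frac14x^2-16D^4b_q^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The hypotheses hold for every $\rho^t$. Moreover $\xi(\rho^t)\le\xi(\rho)$, because the semigroup contracts $L^1$ and commutes with the projection onto $\Hcal_{q,0}$. Put $S'=\sum_{k>q}b_k/k$. Lemma~\ref{lem:diss}, \eqref{eq:flow} and \eqref{eq:integrate} give
\[
\Ent(\rho)\ge D_qb_q-\delta D\xi b_q+\Bigl(qD_q+\frac12\Bigr)S'+\frac{b_q^2}{80D^6}.
\]
Let $\theta=(160D^5)^{-2}$. Add $1-\theta$ times this inequality to $\theta$ times that of Lemma~\ref{lem:pinsker}. We have
\[
80\theta D^4=\frac1{320D^6},\qquad
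\delta D\xi b_q\le\frac\theta4\xi^2+\frac{\delta^2D^2}\theta b_q^2
\le\frac\theta4\xi^2+\frac{b_q^2}{320D^6},
\]
where the last step uses $D\ge5$. Hence
\[
\Ent(\rho)\ge D_qb_q+(1-\theta)\Bigl(qD_q+\frac12\Bigr)S'
+\Bigl(\frac{1-\theta}{80}-\frac1{160}\Bigr)\frac{b_q^2}{D^6}.
\]
The coefficient of $S'$ is at least $qD_q+\frac14$, and the last bracket is at least $\frac1{200}$. Since $qD_qS[\rho]=D_qb_q+qD_qS'$, the proof is complete.
\end{proof}

\subsection{Proof of the main inequalities}

We now prove \eqref{eq:ent} and \eqref{eq:fun}, with their equality cases and optimality, in the settings of Theorems~\ref{thm:main} and~\ref{thm:family}.

\emph{Step 1: The hypotheses of Proposition~\ref{prop:key}.}
Let $W=W_{m,M}$ with $M$ as in \eqref{eq:M}, and take $\ell=m$. Then \eqref{eq:window} holds because $D_k$ is strictly increasing. Every pair in \eqref{eq:region} has $\min(a,a')\le\min\{2m+1,\sqrt L\}\le M$, so $\Hcal_{a,a'}\subset W$.

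Next let $W=\Pcal_m$ with $m\ge2\cdot10^4N$, and take $\ell=\lfloor3q/4\rfloor$. We have $D_{q+i}/D_q\ge1+\frac i{q+1}$ and $\ell\ge\frac23(q+1)$. Therefore
\[
\sum_{i=0}^\ell\frac{D_{q+i}}{D_q}\ge(\ell+1)\Bigl(1+\frac\ell{2(q+1)}\Bigr)>\frac{3q}4\cdot\frac43=q ,
\]
which is \eqref{eq:window}. The function $x^{-1}\log(e(1+2x))$ is decreasing, and is less than $1/1600$ at $x=2\cdot10^4$. Thus
\[
\log D\le\log\binom{N+2q}N\le N\log\Bigl(e\Bigl(1+\frac{2q}N\Bigr)\Bigr)\le\frac q{1600},
\]
so $L\le0.09\,q^2$. If $|a-a'|\le\ell$ and $a+a'\ge q$, then $aa'\ge\frac14(q^2-\ell^2)\ge\frac7{64}q^2>L$. Hence every pair in \eqref{eq:region} has $a+a'\le m$, and again $\Hcal_{a,a'}\subset W$.

Since $qD_q=Nd_m$, Proposition~\ref{prop:key} gives \eqref{eq:ent} in both cases. Equality forces $b_k=0$ for all $k\ge1$. Then $\Ent(\rho)=0$, so $\rho=1$.

\emph{Step 2: The function inequality.}
This passage follows \cite{LS}. For $\rho=\rho_U$, the constraints give
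\[
\log\int e^U-\int U=\int U(\rho-1)-\Ent(\rho)=2\Rea\sum_{k>m}\int f_k\rho-\Ent(\rho).
\]
By \eqref{eq:F},
\begin{equation}\label{eq:pair}
\Bigl|\int f_k\rho\Bigr|\le\|f_k\|_2\sqrt{D_kb_k}.
\end{equation}
Together with \eqref{eq:S} and \eqref{eq:ent}, this yields
\[
\log\int e^U-\int U\le2\sqrt{E_{>m}(f)\,NS[\rho]}-d_mNS[\rho]\le\frac{E_{>m}(f)}{d_m}.
\]
Equality requires equality in \eqref{eq:ent}, so $U$ is constant. Conversely, $W$ is orthogonal to $\Hcal_{k,0}$ for $k>m$. Hence a constant $U$ has $E_{>m}(f)=0$ and gives equality.

\emph{Step 3: Optimality.}
For small $\varepsilon$, the density $\rho=1+2\varepsilon\Rea z_1^q$ belongs to $\Acal(W)$, and
\[
\Ent(\rho)=\frac{\varepsilon^2}{D_q}+O(\varepsilon^3),\qquad NS[\rho]=\frac{\varepsilon^2}{d_mD_q}.
\]
Thus
\begin{equation}\label{eq:linear}
\beta(W)\le d_m\qquad\text{for }W=\Pcal_m\text{ and for every }W=W_{m,M}.
\end{equation}

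For \eqref{eq:fun}, take $f=\varepsilon z_1^q$ and let $p$ range over the real elements of $W$ with mean zero. At $(\varepsilon,p)=(0,0)$, the projection of $\rho_U-1$ onto $W$ has derivative zero in $\varepsilon$ and the identity in $p$. The implicit function theorem gives $p=O(\varepsilon^2)$ with $\rho_U\in\Acal(W)$. Both sides of \eqref{eq:fun} then equal $\varepsilon^2/D_q+O(\varepsilon^3)$. \qed

\section{Concentration and the order of the optimal coefficient}\label{sec:order}

\subsection{Upper bounds}

A large atom in a cubature formula limits the coefficient.

\begin{lemma}\label{lem:atom}
Let $W$ be one of our constraint spaces, let $0<\theta<1$, and let $\mu$ be a probability measure with $\mu(\{v\})\ge\nu>0$. There are densities $\rho_r$, defined for $r$ near $1$, that integrate $W$ as $\theta\mu+(1-\theta)\sigma$ does and satisfy
\[
S[\rho_r]\to\infty,\qquad\limsup_{r\uparrow1}\frac{\Ent(\rho_r)}{NS[\rho_r]}\le\frac1{\theta\nu}.
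\]
In particular, $\beta(W)\le1/\nu$ if $\mu$ and $\sigma$ agree on $W$.
\end{lemma}

\begin{proof}
Let $B_r=(1-r^2)^N|1-rz\cdot\bar v|^{-2N}$ and $\Lambda_r=-\log(1-r^2)$. The reproducing property of the Poisson--Szeg\H o kernel gives $\Ent(B_r)=N\Lambda_r$ and $S[B_r]=\Lambda_r$. Also $B_r\sigma\to\delta_v$ weakly.

Let $\Pi_W$ be the projection onto $W$, extended to measures. Choose a smooth $\psi\ge0$ of mass $1-\nu$ that is weakly close to $\mu-\nu\delta_v$. If it is close enough and $r$ is near $1$, then $p_r=\Pi_W(\mu-\nu B_r-\psi)$ satisfies $\|p_r\|_\infty<1-\theta$. The density
\[
\rho_r=\theta(\nu B_r+\psi+p_r)+1-\theta
\]
has the required moments. It is the sum of $\theta\nu B_r$ and a uniformly bounded nonnegative function. Convexity gives $\Ent(\rho_r)\le\theta\nu N\Lambda_r+O(1)$. The logarithmic kernel is at least $-\log2$, so $S[\rho_r]\ge\theta^2\nu^2\Lambda_r-\log2$.
\end{proof}

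\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Let $m=2n$ with $1\le n\le N$. Take the Gauss--Radau formula for the distribution of $x=\Rea z_1$; see \cite[Section~1.4]{Gautschi}. It has $n+1$ nodes in $[-1,1]$, one of them equal to $1$. Its weights are positive, and it is exact through degree $2n$. Spread each weight uniformly over the corresponding level set of $x$. The resulting measure $\mu$ agrees with $\sigma$ on $\Pcal_m$.

Let $l$ be the Lagrange polynomial of the node $1$. The atom of $\mu$ at $(1,0,\dots,0)$ has mass $\int l(x)^2$. This is at least $1/\dim\Pcal_n$, because $\|p\|_\infty^2\le\dim\Pcal_n\|p\|_2^2$ on $\Pcal_n$. By Lemma~\ref{lem:atom},
\[
\beta(\Pcal_m)\le\dim\Pcal_n\le\binom{2N+n}n ,
\]
and the last inequality is strict for $n\ge2$.

The ratio $\binom{2N+n}n/\binom{N+2n}{2n}$ equals $1$ at $N=n$. For $N\ge n$, passing from $N$ to $N+1$ multiplies it by
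\[
\frac{(2N+n+1)(2N+n+2)}{(4N+2)(N+2n+1)}<1 .
\]
Since either $n\ge2$ or $n<N$, we conclude that $\beta(\Pcal_m)<d_m$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:order}]
The space $\bigoplus_{a\le M}\Hcal_{a,a}$ has dimension $D_M^2$ and contains the constants. By Carath\'eodory's theorem, some probability measure on at most $D_M^2$ points agrees with $\sigma$ on it. Average this measure over multiplication by the $q$-th roots of unity. The result agrees with $\sigma$ on $W_{m,M}$ and has an atom of mass at least $(qD_M^2)^{-1}$. Lemma~\ref{lem:atom} and \eqref{eq:linear} give
\[
\beta(W_{m,M})\le\min\{qD_M^2,d_m\}.
\]
It remains to note that $D_M\le(M+1)^{N-1}$ and $d_m\le q^N$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in \eqref{eq:order}]
Let $\rho\in\Acal(W_{m,M})$ be smooth and positive. Put $n=\lfloor\min\{M/2,\sqrt q\}\rfloor$, and let $\Pi$ be the projection onto $\bigoplus_{a\le n}\Hcal_{a,a}$. Define
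\[
\phi_\gamma=\Pi(\bar z^\gamma\rho),\qquad
\mathcal B_k=\sum_{|\gamma|=k}c_\gamma\|\phi_\gamma\|_2^2,\qquad
H_j=\sum_{|\gamma|=j}c_\gamma z^\gamma\sum_{|\eta|\le m}c_\eta z^\eta\phi_{\gamma+\eta}.
\]
Then $H_j$ has frequencies at least $j$, and $\int H_j\rho=\sum_{k=j}^{j+m}\mathcal B_k$ by \eqref{eq:multi}.

To bound $|H_j|^2$, apply the Cauchy--Schwarz inequality in $\gamma$ and then Lemma~\ref{lem:peel} to each inner sum. Since $2n\le M$, all terms on the right side of that lemma belong to $W_{m,M}$. The cross terms have nonzero frequency and so have mean zero. Therefore $\int|H_j|^2\rho\le\sum_{k=j}^{j+m}\mathcal B_k$, and Lemma~\ref{lem:fibre} yields
\[
J(\rho)\ge\sum_{j\ge1}\sum_{k=j}^{j+m}\mathcal B_k\ge q\sum_{k\ge q}\mathcal B_k .
\]

As a function of $\rho$, $\mathcal B_k$ is a nonnegative unitarily invariant Hermitian form. It is thus diagonal with respect to the spaces $\Hcal_{a,a'}$. Taking its trace in the orthonormal basis $\sqrt{D_k}E_\alpha$ and using \eqref{eq:trace}, we see that its eigenvalue on $\Hcal_{k,0}$ is $\tr(\Pi K_{k,k})$. For $k\ge q$, Lemma~\ref{lem:spectrum} now gives
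\[
\mathcal B_k\ge D_kb_k\tr(\Pi K_{k,k})
=b_k\sum_{a\le n}\dim\Hcal_{a,a}\prod_{i=0}^{a-1}\frac{k-i}{N+k+i}
\ge e^{-2N-2}D_n^2b_k .
\]
In the last step we used $a\le\sqrt k$, which implies
\[
\sum_{i<a}\frac{N+2i}{k-i}\le\frac{a(N+a)}{k/2}\le2N+2 .
\]
By \eqref{eq:flow} and \eqref{eq:integrate}, $\Ent(\rho)\ge e^{-2N-2}qD_n^2S[\rho]$. Finally,
\[
D_n\ge\frac{(n+1)^{N-1}}{(N-1)!},\qquad n+1\ge\frac12\min\{M+1,\sqrt q\}.
\]
This completes the proof of Theorem~\ref{thm:family}.
\end{proof}

\section{Inequalities without moment constraints}\label{sec:free}

Let $H^2$ be the Hardy space of the ball, let $T_i$ denote multiplication by $z_i$ on $H^2$, and put $R=\sum z_i\partial_{z_i}$. We need the identity of \cite[Lemma~2.7]{LS}, also used in \cite{CL}:
\begin{equation}\label{eq:shift}
\sum_{\gamma\ne0}c_\gamma\|T^{*\gamma}g\|_2^2=\frac1N\langle Rg,g\rangle
\qquad\text{for entire }g .
\end{equation}
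Here is the short proof. For $g_k\in\Hcal_{k,0}$ we have $T_i^*g_k=\partial_{z_i}g_k/(N+k-1)$, so $\sum_i\|T_i^*g_k\|_2^2=\frac{D_{k-1}}{D_k}\|g_k\|_2^2$. Iterating this and using $\sum_{j<k}D_j=kD_k/N$ gives \eqref{eq:shift}.

\begin{lemma}\label{lem:hardy}
Let $g$ be entire with $\|g\|_2=1$, and put $\omega=|g|^2$. Then
\[
\langle Rg,g\rangle\ge\frac N{\Theta_m(\omega)}\sum_{k\ge1}\min\{k,q\}\,b_k(\omega).
\]
\end{lemma}

\begin{proof}
Let $p=\sum_{|\eta|\le m}c_\eta\phi_\eta z^\eta$ with constant coefficients, and put $y_i^2=\sum_{|\eta|=i}c_\eta|\phi_\eta|^2$. Integrate the inequality of Lemma~\ref{lem:peel} against $\omega$. By the Cauchy--Schwarz inequality and \eqref{eq:multi}, the cross terms with $|\eta|=i$ and $|\gamma|=k$ contribute at most $2\sqrt{b_k(\omega)}\,y_iy_{i+k}$. Hence $\|pg\|_2^2\le\Theta_m(\omega)\sum_iy_i^2$. By duality,
\[
\sum_{|\eta|\le m}c_\eta|\langle z^\eta g,v\rangle|^2\le\Theta_m(\omega)\|v\|_2^2\qquad(v\in H^2).
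\]
Take $v=T^{*\gamma}g$, so that $\langle z^\eta g,v\rangle=\int z^{\gamma+\eta}\omega$. Multiply by $c_\gamma$ and sum over $\gamma\ne0$. By \eqref{eq:multi}, the left side becomes
\[
\sum_{j\ge1}\sum_{i=0}^mb_{j+i}(\omega)=\sum_{k\ge1}\min\{k,q\}b_k(\omega).
\]
Now use \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix a density $\rho$ and an integer $n\ge m$. For $0\le r<1$, define
\[
\Phi(r)=\sup_f\Bigl\{2\Rea\int f\rho_{[r]}-\log\int e^{f+\bar f}\Bigr\},
\]
where $f$ ranges over holomorphic polynomials of degree at most $n$ with $f(0)=0$. Then $\Phi(0)=0$. Jensen's inequality gives $\Phi(r)\le\Ent(\rho_{[r]})\le\Ent(\rho)$.

The expression in braces has negative definite Hessian. It also tends to $-\infty$ as $\|f\|_2\to\infty$. To see this, let $U=f+\bar f$ and $c=\min\rho_{[r]}>0$. Then $\int U\rho_{[r]}\le(1-c)\max U$. On the other hand, equivalence of norms on this finite-dimensional space gives $\log\int e^U\ge(1-c/2)\max U-C$.

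Thus there is a unique maximizer $f$, and it depends smoothly on $r$. Put $g=e^f/\|e^f\|_2$ and $\omega=|g|^2$. Stationarity means that
\[
\int z^\gamma\omega=r^{|\gamma|}m_\gamma\qquad(|\gamma|\le n).
\]
In particular $b_k(\omega)=r^{2k}b_k(\rho)$ for $k\le n$. The largest eigenvalue of a nonnegative matrix is monotone in its entries, so $\Theta_m(\omega)\le\Theta_m(\rho)$. Differentiating at the maximizer and using Lemma~\ref{lem:hardy}, we find
\[
r\Phi'(r)=2\Rea\int(Rf)\,\omega=2\langle Rg,g\rangle
\ge\frac{2N}{\Theta_m(\rho)}\sum_{k=1}^n\min\{k,q\}r^{2k}b_k(\rho).
\]
Divide by $r$, integrate over $(0,1)$, and let $n\to\infty$. This proves \eqref{eq:free}.

For $U=f+\bar f$, we have
\[
\log\int e^U-\int U=2\Rea\sum_{k\ge1}\int f_k\rho_U-\Ent(\rho_U).
\]
Insert \eqref{eq:pair} and \eqref{eq:free}, and complete the square in each nonzero $\sqrt{b_k}$. This gives \eqref{eq:freefun}.

It remains to prove optimality. Given $\Theta\in[1,q)$, put $s=(\Theta-1)/m$. Fix $v\in\Sph$ and let
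\[
\mu=s\delta_v+\frac{1-s}q\sum_{j=0}^m\delta_{e^{2\pi ij/q}v}.
\]
This measure has an atom of mass $\Theta/q$ at $v$. Apply Lemma~\ref{lem:atom} with $W=W_{m,0}$. The resulting densities have $\sqrt{b_k}=\theta s$ for $1\le k\le m$, so $\Theta_m(\rho_r)=1+m\theta s\le\Theta$. The sum in \eqref{eq:free} equals $qS[\rho_r]+O(1)$. The upper limit of the ratio of $\Ent(\rho_r)$ to this sum is therefore at most $N/(\theta\Theta)$. Letting $\theta\uparrow1$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math., vol. 1123, Springer, 1985, 177--206.

\bibitem{BFM} T. P. Branson, L. Fontana and C. Morpurgo, \emph{Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere}, Ann. of Math. (2) \textbf{177} (2013), 1--52.

\bibitem{CH} S.-Y. A. Chang and F. Hang, \emph{Improved Moser--Trudinger--Onofri inequality under constraints}, Comm. Pure Appl. Math. \textbf{75} (2022), 197--220.

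\bibitem{CL} L. Chen and G. Lu, \emph{Sharp Moser--Onofri inequality on the CR sphere under zero-moment constraints and its application to the stability of the CR Moser--Onofri inequality}, arXiv:2610.29877.

\bibitem{Gautschi} W. Gautschi, \emph{Orthogonal Polynomials: Computation and Approximation}, Oxford University Press, 2004.

\bibitem{GKSV} M. Ghosh, D. Karmakar, R. Sinha and K. Verma, \emph{A constrained log-HLS inequality and its associated Wasserstein flow}, arXiv:2610.05356.

\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, \emph{A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$}, arXiv:2608.13497.

\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018), 1169--1204.

\bibitem{Hang} F. Hang, \emph{A remark on the concentration compactness principle in critical dimension}, Comm. Pure Appl. Math. \textbf{75} (2022), 2245--2278.

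\bibitem{LM} N. A. Lebedev and I. M. Milin, \emph{An inequality}, Vestnik Leningrad. Univ. \textbf{20} (1965), no. 19, 157--158.

\bibitem{LS} T. Li and J. Sun, \emph{Sharp CR Beckner--Onofri inequalities under high-order holomorphic moment constraints}, arXiv:2610.31092.

\bibitem{MR} K. Mun and M. Rosenzweig, \emph{Phase transitions in Doi--Onsager, Noisy Transformer, and other multimodal models}, arXiv:2604.16288.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{Rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

\bibitem{WY} J. Wei and Z. Yan, \emph{Sharp Aubin inequalities on CR sphere}, arXiv:2612.47952.

\bibitem{Widom} H. Widom, \emph{On an inequality of Osgood, Phillips and Sarnak}, Proc. Amer. Math. Soc. \textbf{102} (1988), 773--774.

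\bibitem{ZZ} Y. Zhou and W. Zou, \emph{Improved Sobolev and Moser--Trudinger--Onofri inequalities under constraints: sharpness and quantitative remainders}, arXiv:2610.26691.

\end{thebibliography}
\end{document}
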